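# Quickest search over any number of Brownian channels with arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Kravitz solved the quickest search problem for infinitely many Brownian channels with a common prior, when an abandoned channel cannot be revisited. We allow arbitrary priors, any finite or infinite number of channels, and recall. We solve this problem whenever the fallback value (from giving up, or from the infinite tail of channels) is at least an explicit constant $m_c<1/2$. This constant is $O(c\log(1/c))$ for small observation cost $c$. In every dimension, the value and the stopping boundary are given by one scalar first-order ODE. The constant is sharp: for every number $N\ge2$ of channels and every smaller positive fallback value, following the leader is strictly suboptimal for some priors. We also give a rule with finitely many switches whose error bound does not depend on $N$.

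## 1. The problem and previous results

There are $N\le\infty$ channels with independent states $\theta_i\in\{0,1\}$ and priors $\mathbb P(\theta_i=1)=x_i\in(0,1)$. At time $t$ we choose a channel $I_t$ and observe $dY_t=\theta_{I_t}dt+dZ_t$, where $Z$ is an independent Brownian motion.

A *switching strategy* consists of:

- a piecewise constant process $I$, adapted to the observations, with finitely many switches on bounded intervals (channels may be revisited);
- a stopping time $\tau$ with $\mathbb E\tau<\infty$;
- a decision $\iota$ made at time $\tau$, which is either a channel or $0$, meaning "give up".

For $c>0$ and $m\in[0,1)$, the risk is
$$c\,\mathbb E\tau+\mathbb P(\iota\neq0,\ \theta_\iota=0)+(1-m)\,\mathbb P(\iota=0).$$
For $m=0$, giving up is useless and this is the risk of [1].

Put $\sigma(z)=z(1-z)$. The likelihood factorizes over channels, so the posteriors satisfy $dX^i_t=1_{\{I_t=i\}}\sigma(X^i_t)\,dW_t$, where $W$ is the innovation Brownian motion. With $X^0\equiv m$, the risk is one minus the *gain* $\mathbb E[X^\iota_\tau-c\tau]$. Let $V(x)=V(x;m)$ be the supremum of the gain over switching strategies.

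Our upper bounds also cover divided attention and infinitely fast switching. A *relaxed strategy* consists of $(\tau,\iota)$ and continuous $[0,1]$-valued martingales $X^i$, on any filtered probability space, such that $X_0=x$ and
$$d\langle X^i,X^j\rangle_t=\delta_{ij}\,\alpha^i_t\,\sigma(X^i_t)^2dt,\qquad \alpha^i_t\ge0,\quad \sum_i\alpha^i_t\le1 .$$
The log-odds have bounded drift and volatility, so each $X^i$ stays in $(0,1)$. A strategy *follows the leader* if $\alpha^i_t=0$ for almost every $t$ with $X^i_t<\sup_{j\ge1}X^j_t$.

**Previous results.**

- Lai, Poor, Xin and Georgiadis [6] solved the discrete-time problem with infinitely many identical channels.
- Bayraktar and Kravitz [1] solved the case $N=\infty$, $x_i\equiv p$, $m=0$, without recall. They reduced it to stopping a one-dimensional reflected diffusion.
- Ke and Villas-Boas [5] solved the case $N=2$ with an outside option. They found that it is optimal to observe the *lower* channel when the outside option is weak and both beliefs are low.
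- Ke, Shen and Villas-Boas [4] studied a related model with constant volatility. There one discards alternatives below a cutoff, observes the best one, and accepts it at a threshold that depends on its competitors. We take this form of the candidate solution from [4, 5].
- In the related scanning problem, exactly one channel has drift. Following the leader is not always optimal at fixed confidence [3], but it is optimal over a fixed horizon [2].

Index theory does not solve our problem. The one-channel acceptance threshold depends on the outside option, so Whittle's condition [7] fails. To my knowledge, no exact solution was known for $3\le N<\infty$, or for general priors when $N=\infty$. Those cases are the contribution of this paper. No novelty is claimed for the solution when $N=2$.

## 2. Results

Put
$$g(z)=\frac{2c}{\sigma(z)^2},\qquad G(z)=2c(2z-1)\log\frac z{1-z},$$
so that $G''=g$. For $0<y<b<1$ define
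$$q(y,b)=1-\int_y^b g,\qquad \psi(y,b)=y+\int_y^b(z-y)g(z)\,dz,\qquad F(y,b)=\frac{q(y,b)}{(b-y)g(b)} .$$
Then $\psi_y=q$ and $\psi_b=(b-y)g(b)$. For $y\ge b$, set $\psi(y,b)=y$ and $q(y,b)=1$.

Let $b_0(y)\in(y,1)$ be the root of $q(y,\cdot)=0$, and put
$$M(y)=\psi(y,b_0(y))=\int_y^{b_0(y)}z\,g(z)\,dz .$$
We have $y<M(y)<b_0(y)$, $b_0(0+)=0$ and $M'=(b_0-y)g>0$. So $M$ is an increasing bijection of $(0,1)$; set $M(0)=0$. In this notation, the theorem of [1] says that the optimal risk is $1-M(p)$ and the optimal threshold is $b_0(p)$.

**The candidate.** Let $p_\infty=\limsup_i x_i$ if $N=\infty$, and $p_\infty=0$ otherwise. We assume $p_\infty<1$, since otherwise $V=1$. The *fallback value* and the *cutoff* are
$$\bar m=\max\{m,M(p_\infty)\},\qquad a=M^{-1}(\bar m).$$
Suppose $\bar m>0$. Let $x_{(1)}\ge x_{(2)}$ be the two largest entries of the list $(a,a,x_1,x_2,\dots)$, and let
$$k(y)=\#\{i:x_i>y\},$$
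which is finite for $y>a$. Let $b$ be the continuous solution on $[a,x_{(2)}]$, with $y<b(y)\le b_0(y)$, of
$$b'(y)=(k(y)-1)\,F(y,b(y)),\qquad b(a)=b_0(a).\tag{1}$$
Differential equations are understood away from the jumps of their coefficients. Section 3 shows that $b$ exists and is unique. Define
$$b^*(x)=b(x_{(2)}),\qquad U(x)=U(x;m)=\psi\big(x_{(1)},b^*(x)\big).\tag{2}$$

**The critical constants.** Let $d_c>0$ solve
$$d+2\sinh d+\sinh d\cosh d=\frac1{8c},$$
and put $y_c=1/(1+e^{d_c})$. Let $\gamma$ solve $\gamma'=F(y,\gamma)$ with $\gamma(y_c)=1-y_c$. Followed to the left, $\gamma$ meets $b_0$ at a point $a_c\in(0,y_c)$. Put $m_c=M(a_c)$. Section 4 proves this, together with the bounds
$$m_c<\tfrac12,\qquad a_c<\min\{\tfrac12,7c\},\qquad m_c\le 6c\log\tfrac1c\ \text{ if } c\le\tfrac1{20}.\tag{3}$$

**Theorem 1.** Let $1\le N\le\infty$ and $\bar m>0$.

1. $V(x)\ge U(x)$, and every strategy that follows the leader gains at most $U(x)$.
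2. If $\bar m\ge m_c$, or if at most one prior exceeds $a$, then
$$V(x)=U(x),$$
and no relaxed strategy gains more.
3. If $N<\infty$, there is a relaxed strategy with gain $U(x)$ of the following form. It follows the leader, gives up when $\max_iX^i_t\le a$, and selects the leader when $\max_iX^i_t\ge b^*(X_t)$. It is optimal under either hypothesis of part 2.
4. Fix $2\le N\le\infty$, $m$ and $p_\infty$ with $0<\bar m<m_c$. Then there are priors for which $V(x)>U(x)$. For these priors, every strategy that follows the leader is strictly suboptimal.

For $N=\infty$, $m=0$ and $x_i\equiv p$, we have $a=p$, and part 2 gives $V=M(p)$. This recovers the value in [1] for all $p$ and $c$, now with recall. In the same model, part 2 covers **every** sequence of priors with $\limsup x_i\ge a_c$, and in particular every sequence with $\limsup x_i\ge\min\{1/2,7c\}$.

**A rule with finitely many switches.** For $u>y$, let $B(y,u)\in(y,1)$ be the unique solution of $\psi(y,B)=u$. For $u\le y$, put $B(y,u)=y$. Given $\varepsilon>0$ and current posteriors $w$, repeat the following steps.

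- If $\max_iw_i\le a$, give up.
- Otherwise, let $i$ be the first index maximizing $w_i$. Put $y=e^{-\varepsilon}w_i$, let $w'$ be $w$ with $w_i$ replaced by $y$, and put $b=B(y,U(w')-\varepsilon)$.
- *Test* channel $i$: observe it until its posterior is at least $b$ or equals $y$. In the first case, select it. In the second, continue from $w'$.

**Theorem 2.** Let $N<\infty$ and $m>0$. This rule gains at least $U(x)-\varepsilon$. Its expected number of tests is at most $1/(a(1-e^{-\varepsilon}))$. It gives up with probability at most $\prod_{i:x_i>a}\frac{1-x_i}{1-a}$.

The error bound $\varepsilon$ is independent of $N$, $c$, $m$ and $x$. For comparison, the approximation bound in [1] contains a factor $e^{32t}$, where $t$ is a truncation horizon.

Finitely many channels with no outside option are covered up to an error that is exponentially small in the number of channels with prior bounded away from $a_c$ from above.

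**Corollary 3.** If $N<\infty$ and $0\le m<m_c$, then
$$0\le U(x;m_c)-V(x;m)\le(m_c-m)\prod_{i:x_i>a_c}\frac{1-x_i}{1-a_c}.$$
In particular, for $m=0$ and $N$ channels with common prior $p>a_c$, the optimal risk is
$$1-M(p)+\frac{2c\,(b_0(p)-p)^2}{p^2(1-p)^2}\cdot\frac{1+o(1)}{N}\qquad(N\to\infty).$$

For general priors with $\bar m<m_c$, the exact value is not determined here.

The main step is Proposition 7. It shows that the second-order inequalities needed in dimension $N$ all follow from one inequality along the planar curve (1).

## 3. A scalar equation for the value

Define $Q(y,u)=\max\{q(y,B(y,u)),0\}$ on $(0,1)\times\mathbb R$. This function is continuous. It equals $1$ for $u\le y$ and $0$ for $u\ge M(y)$. On $\Omega=\{y<u<M(y)\}$ it is smooth, with values in $(0,1)$. Implicit differentiation on $\Omega$ gives, with $b=B(y,u)$,
$$Q_u=-\frac1{b-y},\qquad Q_y=g(y)+\frac Q{b-y},\qquad Q_{uu}=\frac1{g(b)(b-y)^3}.\tag{4}$$

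Hence $Q$ is nondecreasing in $y$ and nonincreasing in $u$. This yields a *comparison principle*: if $k\ge0$, $f'\le kQ(y,f)$ and $h'\ge kQ(y,h)$, then $(f-h)^+$ is nonincreasing.

**Lemma 4.** If $y\le y'\le e^\varepsilon y$ and $y'<1$, then $Q(y',u+\varepsilon)\le Q(y,u)$ and $M(y')\le M(y)+\varepsilon$.

*Proof.* On $\Omega$,
$$1-Q=\int_y^b g\ \ge\ \frac{2c}{(1-y)^2}\Big(\frac1y-\frac1b\Big)\ \ge\ y\,g(y)(b-y).$$
By (4), $yQ_y+Q_u\le0$ there. So the continuous $[0,1]$-valued function $s\mapsto Q(e^sy,u+s)$ is locally nonincreasing wherever its value lies in $(0,1)$. It is therefore nonincreasing. Together with monotonicity in $u$, this proves the first claim. The second follows by taking $u=M(y)$. ∎

**Solving (1) for finite $N$.** Let $\nu\ge1$ be a step function on $[y_0,y_1]\subset(0,1)$. Consider $b'=\nu F(y,b)$ with $y_0<b(y_0)\le b_0(y_0)$. The function $\kappa(y)=q(y,b(y))$ satisfies
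$$\kappa'=g(y)-\frac{\nu\kappa}{b-y},\qquad\kappa(y_0)\ge0.\tag{5}$$
Thus $\kappa>0$ for $y>y_0$, so $b$ increases and stays below $b_0$. Also $F\to+\infty$ as $b-y\downarrow0$, uniformly for $y\in[y_0,y_1]$, so $b-y$ stays bounded away from zero. The solution therefore exists and is unique on $[y_0,y_1]$, and
$$y<b(y)<b_0(y)\qquad(y>y_0).\tag{6}$$

Now let $N<\infty$ and $m>0$. Extend the solution of (1) by $b(y)=b^*$ for $y\ge x_{(2)}$. Set
$$u(y)=\begin{cases}m,&y\le a,\\ \psi(y,b(y)),&a\le y\le x_{(1)},\\ U(x),&y\ge x_{(1)}.\end{cases}$$
The formulas for $\psi_y$ and $\psi_b$ give
$$u'(y)=k(y)\,Q(y,u(y)),\qquad u(0+)=m,\qquad u(1-)=U(x).\tag{7}$$
Moreover, $m\le u(y)\le\max\{m,M(y)\}$.

By comparison and $0\le Q\le1$, the function $U$ is nondecreasing and 1-Lipschitz in each $x_i$. From (2) and (6),
$$U(x)\ge\max\{m,x_1,\dots,x_N\},\ \text{ with equality iff }\ x_{(1)}=a\ \text{ or }\ x_{(1)}\ge b^*(x).\tag{8}$$

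**Lemma 5.** Let $N=\infty$ and $\bar m>0$. Then (1) has a unique solution. For every positive $m'\in[m,\bar m]$, we have $U(x_1,\dots,x_n;m')\uparrow U(x;m)$.

*Proof.* Let $u_n$ solve (7) for the first $n$ channels, with counting function $k_n$ and initial value $m'$. By comparison, $u_n$ increases to a nondecreasing limit $u$, and $m'\le u\le\max\{m',M\}$.

We claim that $u(y)\ge M(y)$ for $y<p_\infty$. Otherwise $u(y)<M(y')$ for some $y'<y$. Then $u_n'\ge k_n(y)Q(y',u(y))\to\infty$ on $[y',y]$, which contradicts boundedness.

Hence $\bar m\le u(y)\le M(y)$ for $y\ge a$, and so $u(a+)=u(a)=\bar m$. For each $y>a$, eventually $k_n=k$ on $[y,1)$. Thus $u'=kQ(y,u)$ on $(a,1)$. By comparison, $u$ is the only solution with $u(a+)=\bar m$.

On $[a,x_{(2)}]$ we have $u(y)>y$, by (6) applied to a large truncation. The substitutions $b=B(y,u)$ and $u=\psi(y,b)$ make this equation equivalent to (1). Finally, $u(x_{(1)})=\psi(x_{(1)},b^*)$, as in the finite case. ∎

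## 4. The critical curve

Define
$$\rho(y,b)=\frac{q(y,b)}{(b-y)\sqrt{g(y)g(b)}}.$$

**Lemma 6.** The constants $a_c,m_c$ are well defined and satisfy (3). Moreover:

(a) If $N<\infty$ and $m\ge m_c$, the solution of (1) satisfies $\rho(y,b(y))\le1$ on $[a,x_{(2)}]$.

(b) If $0<a<a_c$, the solution of $b'=F(y,b)$ with $b(a)=b_0(a)$ satisfies $\rho(y_c,b(y_c))>1$.

*Proof.* Let $\eta$ and $\beta$ be the log-odds of $y$ and $b$. Put $\mu=(\beta+\eta)/2$, $d=(\beta-\eta)/2$ and $S=\sinh d\,(\cosh\mu+\cosh d)$. Direct calculation gives
$$q=1-8c\,(d+\cosh\mu\sinh d),\qquad (b-y)\sqrt{g(y)g(b)}=8cS.$$
Therefore
$$\Lambda:=S(1-\rho)=d+2\cosh\mu\sinh d+\sinh d\cosh d-\frac1{8c}.$$
In the coordinates $(\eta,\beta)$,
$$\Lambda_\beta=\cosh\beta+\cosh^2d>0,\qquad \Lambda_\eta+\Lambda_\beta=2\sinh\mu\sinh d.$$
The equation $b'=F$ becomes $d\beta/d\eta=\rho$. Along $\gamma$, consequently,
$$\frac{d\Lambda}{d\eta}=2\sinh\mu\sinh d-\frac{\Lambda_\beta}{S}\,\Lambda.\tag{9}$$

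At $y_c$ we have $\mu=\Lambda=0$ and $q=8cS>0$. By (6), $\gamma$ exists on $[y_c,1)$, with $q>0$. On the maximal interval around $y_c$ where $q>0$, the curve $\gamma$ increases, so $\mu$ has the sign of $y-y_c$. Variation of constants in (9) gives $\Lambda\ge0$ on both sides of $y_c$.

Thus $0<\rho\le1$ on this interval, and so $d\ge d_c$ to the left of $y_c$. Together with $q>0$, this confines that part of the curve to a compact subset of $\{0<y<b<1\}$. The curve must therefore reach $q=0$ at some $a_c>0$.

(a) Since $a\ge a_c$, we have $b(a)=b_0(a)\ge\gamma(a)$. Also $b'\ge F(y,b)$, so $b\ge\gamma$. Since $\Lambda_\beta>0$, it follows that $\Lambda\ge0$ along $b$.

(b) By (6), $b(a_c)<b_0(a_c)=\gamma(a_c)$. Hence $b(y_c)<\gamma(y_c)$, and $\Lambda<0$ at $(y_c,b(y_c))$.

It remains to prove (3). Put $s=G'(1-y_c)=4c(d_c+\sinh d_c)$. Since $q(y_c,1-y_c)=1-2s>0$, we have $s<1/2$. The function $u_c(y)=\psi(y,\gamma(y))$ has derivative $2q(y,\gamma(y))\ge0$. Using $G(1-y)=G(y)$, we get
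$$m_c\le u_c(y_c)=y_c+(1-2y_c)s<\tfrac12.$$

Next, $-G'(a_c)=1-G'(\gamma(a_c))\ge1-s>1/2$, whereas
$$-G'(y)\le2c\Big(2\log\frac1y+\frac1y\Big)\le\frac{2c(1+2/e)}y<\frac{7c}{2y}.$$
So $a_c<7c$. Also $a_c<y_c<1/2$.

Finally, let $c\le1/20$. Then $d_c\ge1/2$, and the equation for $d_c$ gives $2c\,e^{d_c}(1+e^{d_c})\le1$. Hence $2c\le 2ce^{d_c}\le y_c$ and
$$s-y_c\le4cd_c\le2c\log\frac1{2c}.$$
Extend $u_c$ by the constant $m_c$ to the left of $a_c$. Then $u_c'\ge2(1-s+G')$ on $(0,y_c)$; to the left of $a_c$ this holds because the right side is nonpositive. Integrating over $[2c,y_c]$ and using $G\ge0$,
$$m_c\le u_c(2c)\le s-y_c+4c+2G(2c)\le6c\log\frac1{2c}+4c\le6c\log\frac1c.\qquad∎$$

## 5. The second-order inequality

**Proposition 7.** Let $N<\infty$ and $m>0$. Fix all coordinates except $x_j=t$, and write $f(t)=U(x)$. Then $f$ is $C^1$ on $(0,1)$ and $C^2$ off a finite set. Moreover:

(a) $f'(t)\le Q(\max_ix_i,U(x))$.

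(b) If $m\ge m_c$, then $f''(t)\le g(t)$.

(c) For any $m>0$ and any compact cube in $(0,1)^N$, there is a constant $C$ such that $f''(t)\le g(t)+C(\max_ix_i-t)$ on that cube.

*Proof.* Let $r=\max\{a,\max_{i\ne j}x_i\}$ and $\ell(y)=\#\{i\ne j:x_i>y\}$. Let $v$ solve
$$v'=(\ell+1)Q(y,v),\qquad v(0+)=m,$$
and put $\lambda(t)=Q(t,v(t))$. The solution $u(y;t)$ of (7) equals $v(y)$ for $y\le t$. For $y>t$ it solves $u'=\ell Q(y,u)$.

*Step 1: the outer regions.* For $t\le a$, the function $f$ is constant. For $t\ge r$, we have $f(t)=v(t)=\psi(t,b^*)$, where $b^*>r$ does not depend on $t$. There $f'=Q(t,f)$ and $f''=g\,1_{\{t<b^*\}}$. If $r=a$, the proof is complete, because $Q(a,m)=0$.

Assume $r>a$. We have $f\ge r$ and $f(r)>r$. Put
$$t_0=\inf\{t\in[a,r]:f(t)>r\}<r.$$
Then $f$ is constant on $(0,t_0]$. It remains to treat $t\in(t_0,r)$.

For such $t$ we have $x_{(1)}=r<b^*$ and $t\le x_{(2)}\le r$. By (6), the graph of $u(\cdot\,;t)$ over $[t,r]$ lies in $\Omega$. For $y\in[t,r]$, write
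$$b(y)=B(y,u(y;t)),\qquad\kappa(y)=Q(y,u(y;t)),\qquad P(y)=\exp\Big(-\int_t^y\frac{\ell(z)}{b(z)-z}\,dz\Big).$$
These functions depend on $t$, and $\kappa(t)=\lambda(t)$.

*Step 2: the first derivative.* Suppose $t$ is not a jump of $\ell$. Differentiating the flow with respect to its starting point and using (4),
$$\partial_tu(y;t)=\big(v'(t)-\ell(t)\lambda(t)\big)P(y)=\lambda(t)P(y).$$
Since $f(t)=u(r;t)$,
$$f'(t)=\lambda(t)P(r).\tag{10}$$
The right side is continuous on $(t_0,r)$. At the endpoints:

- As $t\uparrow r$, it tends to $\lambda(r)=f'(r+)$.
- If $t_0=a$, it tends to $0$ as $t\downarrow t_0$, because $\lambda(a)=0$.
- If $t_0>a$, then $b^*\downarrow r$ as $t\downarrow t_0$. Since $\ell\ge1$ and $b\le b^*$ on $[t,r)$, we get $P(r)\le(b^*-r)/(b^*-t)\to0$.

So $f$ is $C^1$ on $(0,1)$.

*Step 3: the second derivative.* Away from the jumps of $\ell$, (4) gives
$$\lambda'(t)=g(t)-\frac{\ell(t)\lambda(t)}{b(t)-t}$$
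and
$$\partial_t\log P(r)=\frac{\ell(t)}{b(t)-t}+\lambda(t)\int_t^r\frac{\ell(y)P(y)}{g(b(y))(b(y)-y)^3}\,dy.$$
When we differentiate (10), the two terms containing $\ell(t)$ cancel. Put
$$H(y)=\frac{\lambda(t)P(y)}{(b(y)-y)\sqrt{g(t)\,g(b(y))}}.$$
Since $(1/P)'=\ell/((b-y)P)$, we obtain
$$f''(t)=g(t)\,P(r)\Big[1+\int_t^rH(y)^2\,d\Big(\frac1{P(y)}\Big)\Big].\tag{11}$$
So $f''(t)/g(t)$ is a weighted average of $1$ and the values of $H^2$.

*Step 4: bounding $H$.* By (4),
$$\frac d{dy}\log\frac{\kappa}{P}=\frac{g(y)}{\kappa}+\frac1{b-y}.\tag{12}$$
The number of channels has cancelled from this identity.

In particular, $\kappa/P$ increases. So $f'(t)=\lambda(t)P(r)\le\kappa(r)$, which proves (a).

Moreover,
$$(\log\sigma)'(y)>-\frac1{1-y}>-\frac1{b-y}.$$
By (12), $\sigma\kappa/P$ also increases. Hence
$$\frac{H(y)}{\rho(y,b(y))}=\frac{\sigma(t)\kappa(t)}{\sigma(y)\kappa(y)/P(y)}\le1.$$

On $(x_{(2)},r)$ we have $\ell=1$ and $b=b^*$. There $P(y)/(b^*-y)$ is constant, and so $H$ is constant. Therefore, throughout $[t,r]$,
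$$H\le\bar\rho:=\max_{t\le y\le x_{(2)}}\rho(y,b(y)).$$
Now (11) gives
$$f''(t)\le g(t)\big[P(r)+(1-P(r))\,\bar\rho^{\,2}\big].\tag{13}$$
Equality holds when $N=2$, since then $x_{(2)}=t$ and $H\equiv\rho(t,b(t))$. Part (b) follows from (13) and Lemma 6(a).

For (c), note that on $[a,x_{(2)}]$ the curve $b$ lies above the solution of $b'=F$ started from $(a,b_0(a))$. So $b(y)-y\ge\delta$ on that interval, for some $\delta>0$ that is uniform over the cube. This bounds $\bar\rho$.

If $r-t\le\delta/2$, then $b(y)-y\ge\delta/2$ on $[t,r]$, and so $1-P(r)\le2N(r-t)/\delta$. If $r-t>\delta/2$, the same bound is trivial. Now (13) gives (c). ∎

## 6. Proof of Theorem 2

Call a test *failed* if it ends at its lower level. Each failure multiplies a posterior exceeding $a$ by $e^{-\varepsilon}$. So the states reached through successive failures form a finite deterministic sequence. We prove by backward induction that the gain from each such state $w$ is at least $U(w)-\varepsilon$.

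If $\max_iw_i\le a$, the gain is $m=U(w)$.

Otherwise, take $i,y,w',b$ as in the rule and put $J=U(w')-\varepsilon$. By Lemma 4,
$$J\le M(w_i)-\varepsilon\le M(y).$$
Hence $b\le b_0(y)$. The function $\varphi(t)=\psi(t,b)$ therefore satisfies $\varphi'=Q(t,\varphi)$ for $t\ge y$, and $\varphi(y)=\max\{J,y\}$.

We first show that the gain from $w$ is at least $\varphi(w_i)$. If $b\le w_i$, the channel is selected at once and the gain is $w_i=\varphi(w_i)$. If $b>w_i$, then $\varphi(y)=J$, $\varphi(b)=b$, and $\frac12\sigma^2\varphi''=c$ on $(y,b)$. For the duration $T$ of the test, Itô's formula gives $\mathbb ET<\infty$ and
$$\varphi(w_i)=\mathbb E[\varphi(X^i_T)-cT].$$
By induction, the gain after a failure is at least $J$. This proves the claim.

Now let $h(t)$ be $U-\varepsilon$, evaluated at $w$ with $w_i$ replaced by $t\in[y,w_i]$. The largest coordinate of this vector is at most $w_i\le e^\varepsilon t$. Proposition 7(a) and Lemma 4 give
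$$h'(t)\le Q(w_i,h(t)+\varepsilon)\le Q(t,h(t)).$$
Since $h(y)=J\le\varphi(y)$, comparison gives $U(w)-\varepsilon=h(w_i)\le\varphi(w_i)$. This completes the induction.

A test that does not end at once fails with probability
$$\frac{b-w_i}{b-y}\le\frac{1-w_i}{1-y}.$$
So each test ends the search with conditional probability at least $w_i-y\ge a(1-e^{-\varepsilon})$. This bounds the expected number of tests.

Giving up requires every test to fail. The product of the bounds $(1-w_i)/(1-y)$ telescopes for each channel, and each final posterior is at most $a$. This gives the last assertion. ∎

## 7. Proof of Theorem 1

**Lemma 8.** Let $N<\infty$, and let $\Phi$ be bounded and continuous on $(0,1)^N$, with $\Phi\ge\max\{m,x_1,\dots,x_N\}$. Suppose that on each compact cube, for some $C$ and all $j$,
$$\partial_{jj}\Phi\le g(x_j)+C(\max_ix_i-x_j)$$
in the sense of distributions. Then, under any strategy that follows the leader, $\Phi(X_t)-ct$ is a supermartingale and the gain is at most $\Phi(x)$. If $C=0$, this holds for every relaxed strategy.

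*Proof.* Let $\Phi_\delta$ be a mollification of $\Phi$. On a fixed compact cube it satisfies the same inequalities pointwise, up to a uniform $o(1)$ as $\delta\to0$. Until $X$ leaves the cube, the drift of $\Phi_\delta(X)$ is
$$\tfrac12\sum_j\alpha^j\sigma(X^j)^2\,\partial_{jj}\Phi_\delta(X)\le c+o(1).$$
Let $\delta\to0$, and then let the cube increase to $(0,1)^N$. Bounded convergence gives the supermartingale property. Optional sampling applies because $\Phi$ is bounded and $\mathbb E\tau<\infty$. ∎

**Parts 1 and 2 for finite $N$.** Theorem 2 gives $V\ge U$.

Since $f$ in Proposition 7 is $C^1$, the inequalities (b) and (c) there hold in the sense of distributions. Apply Lemma 8 with $\Phi=U$, using (8). This bounds the gain by $U(x)$ for strategies that follow the leader, and for all relaxed strategies when $m\ge m_c$.

Suppose instead that at most one prior exceeds $a$. Let $\phi(z)=\psi(\max\{z,a\},b_0(a))$ be the one-channel version of $U$. The function
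$$\Phi(x)=m+\sum_i(\phi(x_i)-m)$$
satisfies Lemma 8 with $C=0$, and it equals $U$ at the initial point.

**Parts 1 and 2 for $N=\infty$.** For positive $m'\in[m,\bar m]$,
$$V(x;m)\ge V(x_1,\dots,x_n;m')-(m'-m)\ge U(x_1,\dots,x_n;m')-(m'-m).$$
Let $n\to\infty$ and use Lemma 5. Taking $m'=m$ if $m>0$, and $m'\downarrow0$ otherwise, gives $V\ge U$.

For the upper bounds, take a relaxed strategy. Keep its filtration and its first $n$ coordinates, and replace $\iota$ by $0$ on $\{\iota>n\}$. The result is a relaxed strategy for $n$ channels, and it follows the leader if the original does. Raising $m$ to $\bar m$ can only increase its gain. In each case of parts 1 and 2, the finite result therefore bounds the original gain by
$$U(x_1,\dots,x_n;\bar m)+\mathbb P(\iota>n).$$
This tends to $U(x)$.

**Part 3.** Use the rules of Theorem 2 with $\varepsilon\downarrow0$, and observe nothing after $\tau$. Let $T^i_t$ be the time spent on channel $i$ up to time $t$. The processes $T^i$ and $\langle X^i\rangle$ are 1-Lipschitz, and $c\,\mathbb E\tau\le1+\varepsilon$. So the laws of $(X,T,\tau)$ are tight. Take a weak limit point.

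The processes
$$X^i,\qquad X^iX^j-\delta_{ij}\int_0^\cdot\sigma(X^i)^2\,dT^i$$
are bounded on bounded time intervals and depend continuously on $(X,T)$. In the limit they therefore remain martingales for the usual augmentation of the filtration generated by $(X_t,T_t,\tau\wedge t)$. Each $T^i$ is nondecreasing and $\sum_iT^i$ is 1-Lipschitz. So the limit, with the best decision at $\tau$, is a relaxed strategy.

Before the limit,
$$\sum_i\int_0^t(\max_jX^j-X^i)\,dT^i\le\varepsilon t.$$
Hence the limit follows the leader. The payoff $\max\{m,\max_iX^i_\tau\}-c\tau$ is a continuous functional and is bounded above. So the limit gains at least $U(x)$.

By Lemma 8, $U(X_t)-ct$ is a supermartingale. This forces equality in (8) at $X_\tau$, almost surely. Let $\tau^*\le\tau$ be the first time at which equality holds in (8). By optional sampling, stopping at $\tau^*$ also gains $U(x)$. By (8), this is the stated stopping rule.

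**Part 4.** Here $0<a<a_c$. Let $b$ be the curve in Lemma 6(b). Choose $x_2=y_c$ and $x_1\in(y_c,b(y_c))$. Choose all other priors in $(0,a]$, converging to $p_\infty$ if $N=\infty$.

As a function of $x_2=t$, the candidate $U$ is the two-channel function $f(t)$ with outside option $\bar m$. Equality holds in (13), with $\bar\rho>1$ and $P(r)<1$. So $f-G$ is strictly convex on a small interval around $y_c$.

Observe channel 2 until the time $T$ at which its posterior leaves that interval. Then continue with a nearly optimal strategy. By part 1, Itô's formula for $G$, and Jensen's inequality,
$$V(x)\ge\mathbb E[f(X^2_T)-cT]=G(y_c)+\mathbb E[(f-G)(X^2_T)]>f(y_c)=U(x).\qquad∎$$

## 8. Proof of Corollary 3

By Theorem 1, $V(x;m)\le V(x;m_c)=U(x;m_c)$. Conversely, use the rule of Theorem 2 designed for $m_c$. Replacing $m_c$ by $m$ lowers its gain by $m_c-m$ times the probability of giving up. Letting $\varepsilon\to0$ proves the first assertion.

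For a common prior $p>a_c$, this error is exponentially small in $N$. It remains to estimate $U(x;m_c)=\psi(p,b(p))$, where $b'=(N-1)F$ on $[a_c,p]$. By (5),
$$\kappa(y)=\int_{a_c}^y g(z)\exp\Big(-(N-1)\int_z^y\frac{dw}{b(w)-w}\Big)dz .$$
Since $b(w)-w\le1$, we have $\kappa=O(1/N)$ uniformly. Also $\kappa(y)=\int_{b(y)}^{b_0(y)}g$ and $g\ge32c$, so $b\to b_0$ uniformly on $[a_c,p]$.

Substitute $z=p-s/(N-1)$. Dominated convergence gives
$$N\kappa(p)\to g(p)(b_0(p)-p).$$
Finally,
$$M(p)-U(x;m_c)=\int_{b(p)}^{b_0(p)}(z-p)g(z)\,dz\sim(b_0(p)-p)\,\kappa(p)\sim\frac{g(p)(b_0(p)-p)^2}{N}.\qquad∎$$

## References

[1] E. Bayraktar and R. Kravitz, Quickest search over Brownian channels, *Stochastics* 86 (2014), 473–490; arXiv:1201.1662.

[2] H. Doerks, E. Ekström and T. Tolonen-Weckström, The Brownian scanning problem over a fixed horizon, arXiv:2612.07553 (2026).

[3] P. A. Ernst, L. C. G. Rogers and Q. Zhou, When is it best to follow the leader?, *Stochastic Processes and their Applications* 130 (2020), 3394–3407.

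[4] T. T. Ke, Z.-J. M. Shen and J. M. Villas-Boas, Search for information on multiple products, *Management Science* 62 (2016), 3576–3603.

[5] T. T. Ke and J. M. Villas-Boas, Optimal learning before choice, *Journal of Economic Theory* 180 (2019), 383–437.

[6] L. Lai, H. V. Poor, Y. Xin and G. Georgiadis, Quickest search over multiple sequences, *IEEE Transactions on Information Theory* 57 (2011), 5375–5386.

[7] P. Whittle, Multi-armed bandits and the Gittins index, *Journal of the Royal Statistical Society B* 42 (1980), 143–149.
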